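\documentclass[letterpaper,12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[authoryear,comma,square]{natbib}
\usepackage{hyperref}

\newcommand{\cI}{\mathcal I}
\newcommand{\SoS}{\mbox{SoS}}
\newcommand{\FCR}{\mbox{FCR}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\lc}{\underline{c}}
\newcommand{\uc}{\bar{c}}
\newcommand{\llam}{\underline{\lambda}}
\newcommand{\ulam}{\bar{\lambda}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Confidence Intervals for the Largest $k$ of $m$:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many studies estimate $m$ parameters but report only the $k$ with the largest
estimates. Ordinary confidence intervals for the reported parameters can then
miss too often. Benjamini, Hechtlinger, and Stark proved that, for independent
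estimators, simultaneous coverage of the selected parameters is restored by a
Bonferroni adjustment with multiplicity $m$ for the lower endpoints and only $k$
for the upper endpoints. We prove their theorem in a few lines, with one union
bound over $m+k$ events and one chain of three inequalities. The argument needs
no conditioning, no coupling, and no independence. The intervals are therefore
valid for every joint distribution of the estimators, including the positively
dependent case that those authors conjectured. In this generality, the bound on
the error rate is attained.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A screening study usually ends with a short list. Thousands of compounds are
assayed and ten are pursued; hundreds of models are scored and the leaders are
tabulated. The measurements that put an item on the list are also used to say how
good it is. Because favorable errors help an item make the list, confidence
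intervals that ignore the selection tend to lie too high.

The classical remedy is to cover all $m$ parameters at once, whichever are
reported \citep{hochberg1987}. That treats errors in the two directions alike,
although choosing the largest estimates favors only one of them.
\citet{bhs2019}, hereafter BHS, made use of the difference. Their main theorem
says that when the $k$ largest of $m$ independent estimates are selected, the
lower endpoints can be adjusted for $m$ comparisons and the upper endpoints for
just $k$.

The work lies in the upper endpoints. BHS handle them by studying how the chance
of being selected changes when an estimate is known to be low. This takes a
conditioning argument and a coupling, and it relies on independence. They
conjectured that the theorem survives positive regression dependence, and
supported the conjecture by simulation.

Here we avoid the distribution of the selected set altogether. There is a
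\emph{fixed} set of $k$ indices with the following property: whenever the upper
endpoints are correct for those $k$, they are correct for the $k$ that were
selected. The theorem is then Bonferroni's inequality, and like that inequality
it holds under any dependence. Section~\ref{sec:largest} contains the whole
proof.

\section{Simultaneous over selected parameters}\label{sec:sos}

Let $Y=(Y_1,\ldots,Y_m)$ be real-valued estimators of the parameters
$\theta_1,\ldots,\theta_m$. A measurable rule picks a set
$S=S(Y)\subset\{1,\ldots,m\}$, and an interval $\cI_i$ is reported for each
$i\in S$. Write
\[
   N \equiv \#\{ i\in S : \theta_i\notin\cI_i \}
\]
for the number of reported intervals that miss. The \emph{simultaneous over
selected} error rate of BHS and the \emph{false coverage-statement rate} of
\citet{by2005} are
\[
   \SoS \equiv \Pr\{N\ge 1\}, \qquad \FCR \equiv \EE\,[N/\max(|S|,1)].
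\]

For independent normal estimators, \citet{venter1988} controlled \SoS{} when the
single largest estimate is selected, and \citet{fuentes2018} did so for the $k$
largest. BHS removed the assumption of normality. Later methods allow dependence
and let the widths of the intervals adapt to the data
\citep{zf2024local,zf2024zoom,pzs2024,shi2026}. In their review of earlier work,
\citet{zf2024zoom} list the BHS intervals among those that require independence.

Our proof uses an old device: compare the apparent best with the true best. It
is standard in ranking and selection \citep{gupta1965,hsu1981} and in the
analysis of bandit algorithms \citep{auer2002}, including those that choose $k$
arms \citep{kalyanakrishnan2012}. \citet{zf2024zoom} build their tests around
the gaps to the largest, or $k$th largest, parameter. For one selected Gaussian
mean, the calibration of \citet[equation~(4.5)]{shi2026} under dependence
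contains a term equal to $m+1$ times a normal tail probability, which has the
form of the bound below with $k=1$. We claim neither the device nor the case
$k=1$ as new. The contribution is to see that the device, applied to suitably
shifted parameters, proves the entire BHS theorem, for every $k$ and for unequal
error distributions. We know of no earlier proof of that theorem along these
lines.

\section{Largest $k$ of $m$}\label{sec:largest}

Fix $1\le k\le m$. Let $S$ consist of the indices of the $k$ largest estimates,
with ties broken in any measurable way. Thus $|S|=k$, and $Y_i\ge Y_j$ whenever
$i\in S$ and $j\notin S$. For $i\in S$, report
\begin{equation}\label{eq:intervals}
   \cI_i \equiv [\,Y_i-\lc_i,\; Y_i+\uc_i\,],
\end{equation}
where $\lc_i$ and $\uc_i$ are constants such that
\begin{equation}\label{eq:tails}
   \Pr\{Y_i-\lc_i>\theta_i\}\le\llam, \qquad
   \Pr\{Y_i+\uc_i<\theta_i\}\le\ulam, \qquad i=1,\ldots,m.
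\end{equation}
Nothing else is assumed about the distribution of $Y$.

In the setting of BHS, the errors $Y_i-\theta_i$ are independent with
distribution functions $F_0^i$, the levels $\llam,\ulam>0$ satisfy
$\llam+\ulam<1$, and
\begin{equation}\label{eq:quantiles}
   \lc_i=(F_0^i)^{-1}(1-\llam), \qquad \uc_i=-(F_0^i)^{-1}(\ulam).
\end{equation}
These constants satisfy \eqref{eq:tails}, even if the $F_0^i$ have atoms, since a
$p$-quantile $q$ of a variable $Z$ obeys $\Pr\{Z<q\}\le p\le\Pr\{Z\le q\}$. The
next two statements therefore contain Proposition~3 and Corollary~4 of
BHS.\footnote{BHS index the intervals by rank. We index them by estimator, so
that each estimator keeps its own constants, as their proof requires. Their
proposition prints the range of ranks as $1,\ldots,m$, but their intervals are
defined, and their proof is given, for the selected ranks $1,\ldots,k$.}

\begin{prop}\label{prop:main}
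For every joint distribution of $Y$ that satisfies \eqref{eq:tails},
\[
   \Pr\{\exists\, i\in S : \theta_i\notin\cI_i\} \le m\llam+k\ulam .
\]
\end{prop}

\begin{corollary}\label{cor:level}
Let $\alpha,\delta\in(0,1)$. With $\llam=\delta\alpha/m$ and
$\ulam=(1-\delta)\alpha/k$, the intervals \eqref{eq:intervals} have
$\SoS\le\alpha$.
\end{corollary}

The corollary follows by substitution. The choice $\delta=m/(m+k)$, for
instance, puts probability $\alpha/(m+k)$ in each tail, where the usual
Bonferroni intervals put $\alpha/(2m)$.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Put $t_i\equiv\theta_i-\uc_i$, and let $T$ consist of the indices of the $k$
largest of $t_1,\ldots,t_m$, with ties broken by index. The set $T$ is not
random. By \eqref{eq:tails} and the union bound, with probability at least
$1-m\llam-k\ulam$,
\begin{equation}\label{eq:good}
   Y_i-\lc_i\le\theta_i \;\text{ for all } i,
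   \qquad\text{and}\qquad
   Y_j\ge t_j \;\text{ for all } j\in T.
\end{equation}
Suppose \eqref{eq:good} holds, and let $i\in S$. To get $\theta_i\in\cI_i$, it
remains to check that $Y_i\ge t_i$. If $i\in T$, this is part of
\eqref{eq:good}. If $i\notin T$, then because $|S|=|T|$ there is some
$j\in T\setminus S$, and
\[
   Y_i \;\ge\; Y_j \;\ge\; t_j \;\ge\; t_i .
\]
The first inequality holds because $i\in S$ and $j\notin S$, the second by
\eqref{eq:good}, and the third because $j\in T$ and $i\notin T$.
\end{proof}

The set $T$ depends on the unknown parameters, but it appears only in the proof.
When the $\uc_i$ are all equal, it is the set of the $k$ truly largest
parameters.

\section{Comparisons}\label{sec:comparisons}

The proof in BHS treats the lower endpoints by a union bound, as above. For the
upper endpoints, it sums over the $\binom{m}{k}$ possible values of $S$ and
conditions on a miss at one coordinate. It then shows that the truncated
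distribution of that coordinate is stochastically smaller than the original, and
invokes a coupling theorem to compare selection probabilities.

That route can be shortened. If the other coordinates are held fixed, the
indicator of $\{i\in S\}$ increases with $Y_i$ (when ties are broken by index),
while the indicator of $\{Y_i<t_i\}$ decreases. Under independence, Chebyshev's
association inequality gives
\begin{equation}\label{eq:association}
   \Pr\{i\in S,\; Y_i<t_i\} \le \ulam\,\Pr\{i\in S\},
\end{equation}
and the right-hand sides add up to $k\ulam$. Even in this form, the argument
needs conditioning, a correlation inequality, and independence. The proof in
Section~\ref{sec:largest} needs none of the three.

Nor could \eqref{eq:association} have settled the conjecture, because it can
fail under positive dependence. Take $m=2$, $k=1$, $\theta_1=\theta_2=0$, and
$(Y_1,Y_2)=(Z,2Z)$ with $Z$ standard normal. Use the constants
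\eqref{eq:quantiles} with $\ulam<1/2$, so that $t_1<0$. Up to a null event, the
first index is selected exactly when $Z<0$. For $i=1$, the left side of
\eqref{eq:association} is then $\ulam$ and the right side is $\ulam/2$.

The BHS proof also bounds the expected number of misses, which they use to
control \FCR{}. The shorter argument gives this too.

\begin{prop}\label{prop:count}
Under \eqref{eq:tails}, $\EE N\le m\llam+k\ulam$. In particular,
$\llam=k\alpha/(2m)$ and $\ulam=\alpha/2$ give $\FCR\le\alpha$.
\end{prop}

\begin{proof}
Pair each index in $S\cap T$ with itself, and pair the indices in $S\setminus T$
one-to-one with those in $T\setminus S$. If $i\in S$ is paired with $j\in T$,
then $Y_i\ge Y_j$ and $t_j\ge t_i$, so $Y_i<t_i$ implies $Y_j<t_j$. Hence
\[
   N \le \sum_{i=1}^m 1_{Y_i-\lc_i>\theta_i} + \sum_{j\in T} 1_{Y_j<t_j}.
\]
Take expectations, and note that $\FCR=\EE N/k$.
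\end{proof}

When the estimators are independent and $\llam+\ulam<1$, the probability of
\eqref{eq:good} factors over the coordinates. This gives the slightly better
bound
\[
   \SoS \le 1-(1-\llam-\ulam)^k(1-\llam)^{m-k},
\]
in the manner of \citet{sidak1967}. Without an assumption on the dependence, no
such gain is possible.

\begin{prop}\label{prop:sharp}
Let $\llam,\ulam>0$ satisfy $m\llam+k\ulam\le 1/2$. There are parameters and
estimators, with every $Y_i-\theta_i$ uniform on $[-1/2,1/2]$, for which the
constants \eqref{eq:quantiles} give $\SoS=m\llam+k\ulam$.
\end{prop}

\noindent
Appendix~\ref{app:sharp} gives the construction.

\section{Discussion}

The multiplicity $k$ for the upper endpoints comes from a deterministic fact. If
a selected estimate falls too far below its parameter, then so does one of $k$
estimates specified before the data were seen. The BHS intervals can accordingly
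be used as they stand when the estimators share a control group, a test set, or
any other source of dependence.

The proof needs $T$ to be non-random. This remains true if all the $\uc_i$ equal
one random quantity, such as a multiple of a pooled standard error, because the
$t_i$ are then ordered as the $\theta_i$ are. It need not be true if each $\uc_i$
is estimated separately, and we make no claim for that case. We also have not
treated selection by absolute value, a data-dependent $k$, or the two separate
results that BHS give for $m=2$.

\appendix
\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

Let the sample space be $[0,1]$ with Lebesgue measure. Choose disjoint intervals
$A_1,\ldots,A_m$ of length $\llam$ and $B_1,\ldots,B_k$ of length $\ulam$, and
call their union $E$. Then $\Pr\{E\}=m\llam+k\ulam\le 1/2$.

For each $i$, cut $[0,1]$ at the endpoints of these intervals and lay the pieces
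out again in the following order: $B_i$ (if $i\le k$), the rest of
$E\setminus A_i$, the complement of $E$, and finally $A_i$. Let $U_i(\omega)$ be
the new position of the point $\omega$. Then $U_i$ is uniform on $[0,1]$ and,
ignoring finitely many points,
\[
   U_i>1-\llam \text{ on } A_i, \qquad
   U_i\le \tfrac12-\llam \text{ on } E\setminus A_i, \qquad
   U_i<\ulam \text{ on } B_i \;\; (i\le k).
\]
Set $\theta_i=1/2$ for $i\le k$ and $\theta_i=0$ for $i>k$, and let
$Y_i=\theta_i+U_i-1/2$. The constants \eqref{eq:quantiles} are
$\lc_i=1/2-\llam$ and $\uc_i=1/2-\ulam$.

On $A_i$, we have $Y_i>1/2-\llam\ge Y_l$ for all $l\ne i$, so $i$ is selected.
Its interval misses, because $Y_i-\theta_i>\lc_i$. On $B_j$, we have $Y_l\ge 0$
for $l\le k$ and $Y_l<0$ for $l>k$, so $j$ is selected. Its interval misses,
because $Y_j-\theta_j<-\uc_j$. Thus $\SoS\ge\Pr\{E\}=m\llam+k\ulam$, and
Proposition~\ref{prop:main} gives equality. \qed

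\end{document}
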